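\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]

\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}{\mathbf{b}}

\title{Conformal metrics on $\R^n$ with arbitrary total $Q$-curvature, without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve $(-\D)^\frac n2u=Qe^{nu}$ on $\R^n$ with prescribed total curvature $\kappa=\int Qe^{nu}dx$. For $n\ge5$, Hyder obtained every $\kappa>0$ when $Q\ge0$ and $Qe^{nP}$ is bounded and radial for a suitable polynomial $P$. We remove both the symmetry and the sign assumption, and keep the same expansion of $u$ at infinity. For $Q\geq0$ we also reach the weakest possible growth hypothesis: if one value of $\kappa$ occurs, then every positive value does. For rapidly decaying $Qe^{nP}\geq 0$ we remove the symmetry in all dimensions $n\ge3$. If moreover $Q$ is Lipschitz and $\kappa$ is not a multiple of the total curvature of the sphere, the polynomial part of $u$ can be prescribed up to a constant and a multiple of $|x|^2$.
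\end{abstract}

\section{Introduction}

Given $Q\in L^\infty_{loc}(\R^n)$, we look for continuous solutions of
\begin{equation}\label{eq-1}
(-\D)^\frac n2u=Qe^{nu}\quad\text{in }\R^n,\qquad Qe^{nu}\in L^1(\R^n),\qquad \kappa:=\int_{\R^n}Qe^{nu}dx,
\end{equation}
in the sense of Definition \ref{def-op}. A smooth solution yields a metric $e^{2u}|dx|^2$ with $Q$-curvature $Q$ and total $Q$-curvature $\kappa$. We ask which numbers $\kappa$ occur for a given $Q$.

Let $\Lambda_1:=(n-1)!|S^n|$. For $Q\equiv(n-1)!$ every solution equals
$$-\frac{2\kappa}{\Lambda_1}\log|x|+P(x)+o(\log|x|)$$
at infinity, for a polynomial $P$ of degree at most $n-1$, and $\kappa\le\Lambda_1$ if $n=3,4$ \cite{Lin,LM,JMMX,Hyd}. In the range $\kappa<\Lambda_1$ solutions have been constructed without symmetry, and also for sign-changing $Q$ \cite{CC,WY,HM,AH,Ber}. Large values of $\kappa$ were first obtained for constant $Q$, by Martinazzi \cite{LM-vol} for $n=6$ and by Huang-Ye \cite{HY} for $n=6,10,14,\dots$. The closest predecessor of this paper is the following theorem.

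\medskip
\noindent\textbf{Theorem A} (Hyder \cite{H}) \emph{Suppose that $Q\in C^0(\R^n)$, $Q\ge0$, $Q(0)>0$ and $\kappa>0$.}

\emph{(a) If $n\ge5$ and $Qe^{nP}$ is radial and bounded for a polynomial $P$ of degree at most $n-1$, then \eqref{eq-1} has a solution with}
\begin{equation}\label{asym}
u(x)=-\frac{2\kappa}{\Lambda_1}\log|x|+P(x)+c_1|x|^2-c_2|x|^4+c_0+o(1)\quad\text{as }|x|\to\infty,
\end{equation}
\emph{where $c_1,c_2>0$ and $c_0\in\R$.}

\emph{(b) If $n\ge3$, $Q$ is radial, $Qe^{t|x|^2}\in L^1(\R^n)$ for all $t$, and $\int_{B_1(x)}|x-y|^{1-n}Q(y)dy\to0$ as $|x|\to\infty$, then \eqref{eq-1} has a solution.}
\medskip

The blow-up analysis behind Theorem A uses radial symmetry in an essential way. The later results with $\kappa>\Lambda_1$ in \cite{HM-glue,HM-pow} also concern radial data; see \cite{GH} for a recent account. We know of no published result giving all $\kappa>0$ for a general non-radial $Q$.

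Our first theorem shows that part (a) needs neither symmetry nor a sign condition.

\begin{thm}\label{thm-1}
Let $n\ge5$, let $P$ be a polynomial of degree at most $n-1$, and let $Q$ be measurable with $|Q|e^{nP}\le Ce^{C|x|^4}$. Assume that $Q$ is continuous at $0$, or only that $0$ is a Lebesgue point of $Q$. Then for every $\kappa$ with $\kappa Q(0)>0$, Problem \eqref{eq-1} has a solution satisfying \eqref{asym} with $c_1,c_2>0$.
\end{thm}

The growth condition can be weakened to one which is necessary when $Q\ge0$. Let $\mathcal K(Q)$ be the set of all $\kappa$ for which \eqref{eq-1} is solvable.

\begin{thm}\label{thm-2}
Let $n\ge5$ and $Q\in L^\infty_{loc}(\R^n)\setminus\{0\}$. If $\mathcal K(|Q|)\ne\emptyset$, then
$$\mathcal K(Q)=\begin{cases}(0,\infty)&\text{if }Q\ge0,\\ (-\infty,0)&\text{if }Q\le0,\\ \R&\text{if $Q$ changes sign.}\end{cases}$$
In particular, for every such $Q\ge0$ the set $\mathcal K(Q)$ is either empty or equal to $(0,\infty)$.
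\end{thm}

By Theorem \ref{thm-1} the hypothesis holds whenever $|Q|\le Ce^{C|x|^4}$. The case of constant $Q$ shows that Theorem \ref{thm-2} fails for $n=3,4$.

Our last theorem is a non-radial counterpart of Theorem A(b), with a pointwise decay condition in place of the integral ones. It also removes the quartic term from \eqref{asym}. We write $x=(x_1,x')\in\R\times\R^{n-1}$.

\begin{thm}\label{thm-3}
Let $n\ge3$, let $P$ be a polynomial of degree at most $n-1$, and let $Q\in C^0(\R^n)$ satisfy $Q\ge0$, $Q(0)>0$ and
$$\sup_{\R^n}Qe^{nP+t|x|^2}<\infty\quad\text{for all }t>0.$$
Then for every $\kappa>0$ and every sufficiently large $c_1$, Problem \eqref{eq-1} has a solution with
$$u(x)=-\frac{2\kappa}{\Lambda_1}\log|x|+P(x)+c_1|x|^2-c_2|x'|^2+c_0+o(1)\quad\text{as }|x|\to\infty,$$
for some $c_2\ge0$ and $c_0\in\R$. If $Q$ is Lipschitz near $0$ and $\kappa\notin\Lambda_1\N$, one can take $c_2=0$.
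\end{thm}

For constant curvature this gives the following.

\begin{cor}
Let $n\ge5$, $Q\equiv(n-1)!$ and $\kappa\in(0,\infty)\setminus\Lambda_1\N$. Let $P$ have degree at most $n-1$, with $P(x)/|x|^2\to-\infty$ as $|x|\to\infty$. Then for every large $c_1$ there is a solution of \eqref{eq-1} whose polynomial part is $P+c_1|x|^2$ up to a constant.
\end{cor}

The term $c_1|x|^2$ cannot be omitted, since no solution with $\kappa\ge\Lambda_1$ has polynomial part $-|x|^4$ \cite[Lemma 3.6]{H}. We do not know whether $c_2=0$ is always possible in Theorem \ref{thm-3} when $\kappa\in\Lambda_1\N$, or when $Q$ is merely continuous.

For Theorems \ref{thm-1} and \ref{thm-2} we start from a radial solution with curvature $e^{-\lambda(|x|^2-1)^2}$, concentrated near the unit sphere. The use of such a quartic comes from \cite{H}, and concentration on spheres appears in \cite{HIM,HM-glue}. The new point is that for large $\lambda$ this solution is nondegenerate in all directions, for every $\kappa$. The limit problem on the sphere degenerates at a sequence of values of $\kappa$, but a strict Cauchy-Schwarz inequality restores nondegeneracy for finite $\lambda$. We then shrink the sphere until $Q$ is almost constant on it.

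For Theorem \ref{thm-3} we place several bubbles in the well created by $e^{nc_1|x|^2}$. A radial configuration with one bubble and a distant remainder was found in \cite{HM-glue}. As in the plane \cite{BP,DKM}, the positions are governed by a logarithmic interaction energy. We work with the free energy (see \cite{CK}) and decrease it by an iteration of the kind used in \cite{TW}. From Byeon-Jeanjean \cite{BJ} we take the idea of replacing nondegeneracy by a deformation near the set of ground states, and from Byeon-Tanaka \cite{BT} that of adding a translation flow.

\section{Proof of Theorem \ref{thm-1}}

\begin{defn}\label{def-op}
For even $n$ the equation $(-\D)^\frac n2u=f$ is meant in distributions. For odd $n$ we require, as in \cite{H}, that $u\in W^{n-1,1}_{loc}$, that $(1+|x|^{n+1})^{-1}\D^\frac{n-1}2u\in L^1$, and that $\int(-\D)^\frac{n-1}2u\,(-\D)^\frac12\varphi=\int f\varphi$ for all Schwartz functions $\varphi$.
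\end{defn}

Let $\la x:=1+|x|$ and $\gamma_n:=\Lambda_1/2$. Besides linearity we use two standard facts (see \cite{Hyd}): polynomials of degree at most $n-1$ solve the homogeneous equation, and
\begin{equation}\label{fund}
(-\D)^\frac n2\int\log\frac{\la y}{|x-y|}f(y)dy=\gamma_nf\quad\text{for }f\in L^1(\R^n).
\end{equation}
We set
$$Gg(x):=\int\log\frac1{|x-y|}\,g(y)dy,\qquad G^+g(x):=\int\log^+\frac1{|x-y|}\,g(y)dy,$$
$$\Gamma g:=Gg+\log\la x\int g,\qquad I(f,g):=\int f\,Gg,\qquad I(g):=I(g,g).$$
The properties of these operators that we need are in Lemma \ref{pot}. A \emph{density} is a non-negative function with integral $1$. The space $C_b$ consists of the bounded continuous functions, and $C_0$ of those vanishing at infinity.

Put $\beta:=2n\kappa/\Lambda_1$. For a weight $h$ we consider the problem
\begin{equation}\label{mf}
\rho=he^{G\rho+\mu},\qquad\int\rho=\beta,
\end{equation}
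with unknowns $\mu\in\R$ and $\rho\in L^\infty_{loc}$ such that $\rho\log(2\la x)\in L^1$. Its solvability is unchanged if $h$ is translated, dilated, or multiplied by a positive constant.

Suppose that $P$ is continuous, $(-\D)^\frac n2P=0$ and $K:=Qe^{nP}$. If $\rho$ solves \eqref{mf} with $h=Ke^q$, where $q$ is a polynomial of degree at most $n-1$, then
\begin{equation}\label{u}
u=P+\frac1n\Big(q+G\rho+\mu+\log\frac{\gamma_n}n\Big)
\end{equation}
solves \eqref{eq-1}. If also $|\rho|\le Ce^{-|x|}$, then $G\rho=-\beta\log|x|+o(1)$ at infinity by Lemma \ref{pot}(c).

\begin{lem}\label{model}
Let $\beta\ne0$ and $h_\lambda:=e^{-\lambda(|x|^2-1)^2}$. For large $\lambda$ there is a radial density $p$ proportional to $h_\lambda e^{\beta Gp}$ such that the system
\begin{equation}\label{lin}
\phi=\beta G(p\phi)+\mu,\qquad\int p\phi=0,\qquad(\phi,\mu)\in C_b\times\R,
\end{equation}
has only the zero solution.
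\end{lem}

\begin{proof}
Let $\omega$ be the uniform probability measure on $S^{n-1}$. By the Funk-Hecke formula there are continuous functions $g_k$ on $(0,\infty)^2$ such that
$$\int\log\frac1{|r\theta-s\theta'|}\,Y(\theta')d\omega(\theta')=g_k(r,s)Y(\theta)$$
for all spherical harmonics $Y$ of degree $k$. By scaling, $|g_0(r,s)+\log\max\{r,s\}|\le C$. Hence every radial density $p$ satisfies $|\Gamma p|\le M+\int|\log|y||\,p\,dy$, with $M=M(n)$.

For radial $\psi\in C_0$ with $|\psi|\le M+1$, let $p_\psi$ be the density proportional to $h_\lambda\la x^{-\beta}e^{\beta\psi}$. Uniformly in $\psi$,
\begin{equation}\label{conc}
\int(\log|y|)^2p_\psi\,dy\to0\quad\text{as }\lambda\to\infty.
\end{equation}
So for large $\lambda$ the map $\psi\mapsto\Gamma p_\psi$ preserves this closed convex set. It is continuous and compact by Lemma \ref{pot}(c). Schauder's theorem gives a fixed point $\psi$, and $p:=p_\psi$ is proportional to $h_\lambda e^{\beta Gp}$.

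Let $m_\lambda$ be the image of $p\,dx$ under $x\mapsto|x|$. It has no atoms, and $m_\lambda\rightharpoonup\delta_1$ by \eqref{conc}. Let $(\phi,\mu)$ solve \eqref{lin} and let $Y$ have degree $k$, with $\int Y^2d\omega=1$. Then $\phi_Y(r):=\int\phi(r\theta)Y(\theta)d\omega$ satisfies
\begin{equation}\label{mode}
\phi_Y(r)=\beta\int g_k(r,s)\phi_Y(s)\,dm_\lambda(s)+\mu\int Yd\omega.
\end{equation}
We claim that $\phi_Y=0$ if $\lambda$ exceeds a number independent of $k$. Norms below are those of $L^2(m_\lambda)$ and $L^2(m_\lambda\otimes m_\lambda)$.

If $k=0$, then $\int\phi_Ydm_\lambda=0$. Testing \eqref{mode} with $\phi_Y$ gives
$$\|\phi_Y\|^2\le|\beta|\,\|g_0-g_0(1,1)\|\,\|\phi_Y\|^2,$$
and $\|g_0-g_0(1,1)\|\to0$ by \eqref{conc}.

Let $k\ge1$, and let $\nu_r$ be the image of $Y\omega$ under $\theta\mapsto r\theta$. This measure has total mass zero, and $g_k(r,s)=I(\nu_r,\nu_s)$. Thus $a_k:=g_k(r,r)$ does not depend on $r$. For $r\ne s$, Lemma \ref{pot}(d) gives $I(\nu_r\pm\nu_s)>0$, that is,
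\begin{equation}\label{strict}
|g_k(r,s)|<a_k\quad\text{for }r\ne s.
\end{equation}
The $a_k$ are eigenvalues of a Hilbert-Schmidt operator on $L^2(\omega)$, so $a_k\to0$.

\medskip\noindent\textbf{Case 1} $|\beta|a_k\le1$. Since $m_\lambda$ has no atoms, \eqref{strict} gives $\|\beta g_k\|<1$. Hence $\phi_Y=0$.

\medskip\noindent\textbf{Case 2} $|\beta|a_k>1$. This concerns finitely many $k$. Let $\Pi$ be the orthogonal projection onto the constants. The operator $\mathrm{Id}-\beta a_k\Pi$ has an inverse bounded independently of $\lambda$, and $\|g_k-a_k\|\to0$. Hence $\phi_Y=0$ for large $\lambda$.

\medskip
This proves the claim. As $p>0$ and $\phi$ is continuous, $\phi=0$, and then $\mu=0$.
\end{proof}

\begin{lem}\label{pert}
Let $0\le f\in L^1\cap L^\infty_{loc}$ and $|K|\le Ce^{C|x|^4}fe^{-G^+f}$. Assume that $0$ is a Lebesgue point of $K$ and $\beta K(0)>0$. Fix $\lambda$ as in Lemma \ref{model}. Then for all small $r>0$, Problem \eqref{mf} has a solution with $h(x)=K(x)h_\lambda(x/r)$. If $f$ is bounded, then $|\rho|\le C(r)e^{-|x|}$.
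\end{lem}

\begin{proof}
Set $\rho_*:=\beta p$, $k_r(x):=K(rx)/K(0)$ and $\Theta_r(x):=1+G^+f(rx)$. The function $G^+f$ is continuous, and lies in $L^2$ by Young's inequality. Let $X_r$ be the Banach space of continuous functions with finite norm $\|\phi\|_r:=\sup|\phi|/\Theta_r$, and put
$$[g]_r:=\int|g|\log(2\la x)dx+\big\|G^+|g|\big\|_r.$$
Lemma \ref{pot}(a) and the Cauchy-Schwarz inequality give
\begin{equation}\label{norms}
\|\Gamma g\|_r+\Big|\int g\Big|\le C[g]_r,\qquad\|\Gamma g\|_{L^\infty}+[g]_r\le C\|\la x^ng\|_{L^2}.
\end{equation}
Here and below $C$ is independent of $r$. We claim that, as $r\to0$,
\begin{equation}\label{three}
\|\la x^n\rho_*\Theta_r\|_{L^2}\le C,\qquad[\rho_*k_r\Theta_r^2e^{\Theta_r/2}]_r\le C,\qquad[\rho_*(k_r-1)\Theta_r]_r\to0.
\end{equation}
We have $|\rho_*|\le Ce^{-\lambda|x|^4/2}$. On $B_{1/r}$ the functions $k_r$ and $\Theta_r$ are uniformly bounded, and $k_r\to1$ in $L^2_{loc}$. By \eqref{norms} this settles the contributions of $B_{1/r}$. Outside $B_{1/r}$ the first quantity in \eqref{three} tends to $0$, because $\|\Theta_r-1\|_{L^2}=Cr^{-n/2}$. There we also have, for small $r$,
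$$|\rho_*k_r|\Theta_r^2e^{\Theta_r/2}\le Ce^{-\lambda|x|^4/4}f(rx)\le r^{n+1}\la x^{-1}f(rx).$$
The right-hand side has $[\,\cdot\,]_r\le Cr$, since $G^+(f(r\,\cdot))\le r^{-n}\Theta_r$. This proves \eqref{three}.

Consider
$$\mathcal L(\phi,\mu):=\Big(\phi-\Gamma(\rho_*\phi)-\mu,\ \int\rho_*\phi\Big),\qquad\mathcal M:=\mathrm{Id}-\mathcal L.$$
On $C_b\times\R$ the operator $\mathcal M$ is compact, and $\mathcal L$ is injective by Lemma \ref{model}. So $\mathcal L$ is invertible there. By \eqref{norms} and \eqref{three}, $\mathcal M:X_r\times\R\to C_b\times\R$ is bounded uniformly in $r$. Therefore $\mathrm{Id}+\mathcal L^{-1}\mathcal M$ is a uniformly bounded inverse of $\mathcal L$ on $X_r\times\R$.

We look for $\rho=\rho_*k_re^\phi=\rho_*+\rho_*\phi+\mathcal N(\phi)$, where
$$\mathcal N(\phi):=\rho_*k_r(e^\phi-1-\phi)+\rho_*(k_r-1)(1+\phi).$$
By \eqref{three}, $[\mathcal N(0)]_r\to0$, and for $\|\phi_1\|_r,\|\phi_2\|_r\le\ve\le\frac12$,
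$$[\mathcal N(\phi_1)-\mathcal N(\phi_2)]_r\le(C\ve+o(1))\|\phi_1-\phi_2\|_r.$$
Fix a small $\ve$. For small $r$ the contraction principle gives a solution of
$$\mathcal L(\phi,\mu)=\Big(\Gamma\mathcal N(\phi),-\int\mathcal N(\phi)\Big),\qquad\|\phi\|_r\le\ve.$$
This says that $\int\rho=\beta$ and $\phi=G(\rho-\rho_*)+\mu$. Since $\beta/K(0)>0$, the function $\rho$ is a positive multiple of $K(rx)h_\lambda e^{G\rho}$. Then $r^{-n}\rho(x/r)$ is the required solution. If $f$ is bounded, so is $\phi$, and the decay follows.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-1}.}
Apply Lemma \ref{pert} to $K=Qe^{nP}$ and $f=e^{-|x|^4}$. The polynomial $q=-\lambda(r^{-2}|x|^2-1)^2$ has degree $4\le n-1$. Thus \eqref{u} solves \eqref{eq-1}, and \eqref{asym} holds with $c_1=2\lambda/(nr^2)$ and $c_2=\lambda/(nr^4)$. \hfill$\square$

\section{Proof of Theorem \ref{thm-2}}

Let $u_0$ solve \eqref{eq-1} with $|Q|$ in place of $Q$, and define
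$$f:=\frac n{\gamma_n}|Q|e^{nu_0},\qquad v(x):=\int\log\frac{\la y}{|x-y|}f(y)dy,\qquad P:=u_0-\frac vn.$$
Then $f\in L^1\cap L^\infty_{loc}$, $P$ is continuous, and $(-\D)^\frac n2P=0$ by \eqref{fund}. We do not need $P$ to be a polynomial. Since
$$\log\frac{\la y}{|x-y|}\ge\log^+\frac1{|x-y|}-\log\la x,$$
the function $K:=Qe^{nP}$ satisfies
\begin{equation}\label{Kbound}
|K|=\frac{\gamma_n}nfe^{-v}\le C\la x^Cfe^{-G^+f}.
\end{equation}
If $Q>0$ on a set of positive measure, we move the origin to a Lebesgue point where $K>0$. Lemma \ref{pert} and \eqref{u} give $(0,\infty)\subset\mathcal K(Q)$. Likewise $(-\infty,0)\subset\mathcal K(Q)$ if $Q<0$ on a set of positive measure. If $Q$ has one sign, then $\kappa$ has that sign. It remains to obtain $\kappa=0$ when $Q$ changes sign.

Take Lebesgue points $y_0,y_1$ with $K(y_0)>0>K(y_1)$. For $0\le t\le1$ set
$$K_t(x):=K(x)e^{-\lambda|x-(1-t)y_0-ty_1|^2}.$$
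By \eqref{Kbound} we can fix $\lambda$ so large that $\int K_0>0>\int K_1$, and we have $|K_t|+|\partial_tK_t|\le C\la x^{-1}fe^{-G^+f}$. Hence, for small $\ve>0$, the maps $\phi\mapsto\ve\Gamma(K_te^\phi)$ are uniform contractions of the ball of radius $\frac12$ in $X_1$. Their fixed points $\phi_t$ depend continuously on $t$ and have norm $O(\ve)$.

The continuous function $t\mapsto\int K_te^{\phi_t}=\int K_t+O(\ve)$ therefore has a zero if $\ve$ is small. At this $t$ the function $\rho:=\ve K_te^{\phi_t}$ satisfies $\phi_t=\Gamma\rho=G\rho$. So it solves \eqref{mf} with $h=K_t$ and $\beta=0$, and \eqref{u} completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{thm-3}}

Multiplying $K=Qe^{nP}$ by a constant, we assume $\log K(0)=1$. For large $c$ let
$$H(x):=K(x/\sqrt c)\,e^{|x|^2}.$$
Then $H\le C(c)e^{-|x|^2}$, and $\log H\to1+|x|^2$ locally uniformly as $c\to\infty$. Unless stated otherwise, $C$, $O(1)$ and $o(1)$ are uniform as $c\to\infty$. We use the free energies
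$$\cE_{h,t}(p):=\int p\log\frac ph-\frac t2I(p).$$
The easy range $\beta<2n$ is treated at the end of the proof. For $\beta\ge2n$ we run two constructions in parallel.

\medskip\noindent\textbf{Case I} ($Q$ Lipschitz near $0$ and $\beta\notin2n\N$). Write $\beta=m\sigma+\sigma_0$ with $\sigma:=2n$, $m\ge1$ and $0<\sigma_0<2n$. Put $W:=1$ and $V:=\R^n$.

\medskip\noindent\textbf{Case II} (general). Put $m:=\lfloor\beta/2n\rfloor+1$, $\sigma:=\beta/m\in[n,2n)$, $W:=e^{-|x'|^2}$ and $V:=\R\times\{0\}$.

\medskip
We shall solve \eqref{mf} for the weight
$$\cH(x):=H(x)W(x/\delta),$$
with a suitable $\delta=\delta(c)$. After a dilation, \eqref{u} then gives Theorem \ref{thm-3} with $c_1=c/n$, where $c_2=0$ in Case I and $c_2=c/(n\delta^2)$ in Case II. The solution consists of $m$ bubbles of mass close to $\sigma$ and, in Case I, a remainder of mass close to $\sigma_0$. In Case II all terms referring to the remainder are to be omitted.

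\medskip\noindent\textbf{Profiles.} Let $w:=W\la x^{1-\sigma}$. Let $\cD_N$ be the set of densities $p\le Nw$, and $\cD:=\bigcup_N\cD_N$. Since $\sigma\ge3$, and $\sigma=2n$ in Case I, $w^{3/4}$ is integrable. So both terms of $J:=\cE_{W,\sigma}$ are bounded and $L^1$-continuous on each $\cD_N$. The functional $J$ is invariant under the group $\cG$ of maps $p\mapsto r^{-n}p((\cdot-\xi)/r)$ with $\xi\in V$, where $r>0$ in Case I and $r=1$ in Case II. The next lemma is proved at the end of the section.

\begin{lem}\label{trap}
$J$ attains its infimum $J_*$ on $\cD$. There are $A>1$ and $a\in(J_*,J_*+1)$ such that $\cD_{A-1}$ contains a minimizer and
$$\cP:=\{p\in\cD_A:J(p)\le a\}$$
has the following property. Let $p_k\in\cP$, $s_k\to\sigma$, $0\le h_k\le C\la x^{1/4}$ and $h_k\to1$ locally uniformly. Then for large $k$ the density proportional to $h_kWe^{s_kGp_k}$ lies in $\cG\cP$ and is at most $C\min\{1,h_k\}w$.
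\end{lem}

\noindent\textbf{Positions.} On $m$-tuples $b$ of distinct points of $V$ define
$$\Phi(b):=\sum_j|b_j|^2+\sigma\sum_{i<j}\log\frac1{|b_i-b_j|}.$$
This function is smooth and has compact sublevel sets. Let $\Phi_*=\Phi(b^*)$ be its minimum. By Sard's theorem there are $l>\Phi_*+m+1$ and $d\in(0,\frac14)$ such that $[l,l+3d]$ contains no critical value. Let $D:=\{\Phi\le l+1\}$. Fix $r_0\in(0,1)$ and $R\ge10$ such that $|b_i-b_j|\ge10r_0$ for $i\neq j$ and $|b_j|\le R/2$ on $D$.

Write $b^t:=b+t\nabla\Phi(b)$. We fix $\tau>0$ and then $\ve\in(0,1)$ such that, for $l\le\Phi(b)\le l+3d$ and $0\le t\le\tau$,
\begin{equation}\label{tau}
|b^t-b|\le r_0,\qquad\Phi(b^t)\le\Phi(b)+d,\qquad\nabla\Phi(b^t)\cdot\nabla\Phi(b)\ge3\ve/\tau.
\end{equation}
None of these constants depends on $c$. Put $\Omega:=B_R$ in Case I and $\Omega:=\R^n$ in Case II.

\medskip\noindent\textbf{The remainder.} In Case I let $E:=\cE_{H|x|^{-m\sigma},\,\sigma_0}$. Let $E_*$ be its infimum over the densities $p_0$ which vanish on $B_R$ and are bounded by a multiple of $H$.

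\begin{lem}\label{rem}
$E_*$ is finite and tends to $-\infty$ as $c\to\infty$. If $E(p_0)=E_*+O(1)$, then for every fixed $R'$
$$\int_{B_{R'}}p_0=o(1),\qquad\int_{B_{R'}}p_0\log^+p_0=O(1).$$
\end{lem}

\begin{proof}
Finiteness follows from Lemma \ref{free}(c). The uniform density on $B_1(y)$ gives $\limsup_{c\to\infty}E_*\le-|y|^2+C\log|y|$ for all large $|y|$, so $E_*\to-\infty$.

Let $\theta:=\int_{B_{R'}}p_0>0$, and let $\bar p$ be the normalized restriction of $p_0$ to $B_{R'}$. Lemma \ref{free}(b) gives $\theta(E(\bar p)-E_*)\le C$. Since $H\le C$ on $B_{R'}$, Lemma \ref{free}(c) gives $E(\bar p)\ge C^{-1}\int\bar p\log^+\bar p-C$. Thus $\theta|E_*|+\theta\int\bar p\log^+\bar p\le C$, and both estimates follow.
\end{proof}

We now define
$$\delta:=e^{E_*/2n}\ \text{ in Case I},\qquad\delta:=(c+\sup H)^{-4}\ \text{ in Case II},\qquad L:=\log\frac1\delta\to\infty.$$

\noindent\textbf{The energy.} We consider tuples $p=(p_0,p_1,\dots,p_m)$ of densities bounded by multiples of $\cH$, such that $p_0$ vanishes on $\Omega$ and $p_1,\dots,p_m$ vanish outside $\Omega$. Let $\psi$ be the nearest point projection onto $V\cap\bar B_R$, and set $\bb(p):=(\int\psi\,p_j)_{1\le j\le m}$.

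We call $p$ \emph{concentrated} if $b:=\bb(p)\in D$ and, for $1\le j\le m$,
$$p_j=r_j^{-n}\hat p_j\Big(\frac{\cdot-\xi_j}{r_j}\Big),\quad\hat p_j\in\cD_N,\quad\xi_j\in V,\quad r_j\le N\delta,\quad\int p_j\log^-H\le\sqrt\delta.$$
Here $N$ is independent of $c$, and $r_j=\delta$ in Case II. For such $p$ we have $b_j=\psi(\xi_j)+o(1)$, hence $\xi_j=b_j+o(1)$. Outside $B_{r_0}(b_j)$,
\begin{equation}\label{tail}
p_j\le C\delta^{n-1}\ \text{ in Case I},\qquad p_j\le C\delta^{2-n}W(x/\delta)\la x^{-2}\ \text{ in Case II},
\end{equation}
so $p_j$ has mass $O(\delta)$ there. Moreover
$$Gp_j(x)=-\log(r_j+|x-\xi_j|)+\Gamma\hat p_j\Big(\frac{x-\xi_j}{r_j}\Big).$$
By Lemma \ref{pot}(c) it follows that $|Gp_j|\le C+|\log|x-\xi_j||$ and
\begin{equation}\label{far}
Gp_j(x)=-\log|x-b_j|+o(1)\quad\text{uniformly outside }B_{r_0}(b_j).
\end{equation}

Let $\Sigma$ be the affine space of vectors $s=(s_0,\dots,s_m)$ with sum $\beta$, and let $s^*:=(\sigma_0,\sigma,\dots,\sigma)$. Fix $\eta\in C_c^\infty(\R)$ equal to $t\log t$ near the entries of $s^*$. For $s\in\Sigma$ put
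$$F(s,p):=\sum_j\Big(\eta(s_j)+s_j\int p_j\log\frac{p_j}{\cH}\Big)-\frac12\sum_{i,j}s_is_jI(p_i,p_j).$$
If $s$ is near $s^*$ and the $p_j$ live on disjoint sets, then $F(s,p)=\cE_{\cH,1}(\sum s_jp_j)$. The relevant level is
$$F_*:=\sum_j\eta(s_j^*)+m\sigma\Big(\big(n-\tfrac\sigma2\big)L+J_*-1\Big)+\sigma_0E_*-\sigma\Phi_*.$$

\begin{lem}\label{exp}
Let $c$ be large, let $p$ be concentrated, and put $\ell:=\int p_0\log\la x$.

(a) The Hessian of $F(\cdot,p)$ on $\Sigma$ is at most $-L/C$. In particular $F(\cdot,p)$ has a unique maximum point $\bar s(p)$. We denote its maximum by $\bar F(p)$.

(b) We have
$$F(s^*,p)=F_*+\sigma\sum_{j\ge1}(J(\hat p_j)-J_*)+\sigma_0(E(p_0)-E_*)-\sigma(\Phi(\bb(p))-\Phi_*)+\mathcal R$$
with $\mathcal R=O(1)$. Moreover $\mathcal R=o(1)$ in Case II, and also in Case I if $E(p_0)=E_*+O(1)$. Consequently
\begin{equation}\label{lower}
F(s^*,p)\ge F_*-\sigma(\Phi(\bb(p))-\Phi_*)-o(1).
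\end{equation}

(c) In Case II the gradient of $F(\cdot,p)$ along $\Sigma$ is $O(1)$ at $s^*$. The same holds in Case I if, for all $j\geq1$,
\begin{equation}\label{balance}
n\log\frac1{r_j}=\frac{\sigma_0}2\big(I(p_0)+2\ell\big)-E(p_0).
\end{equation}

(d) If $\bar F(p)\le F_*+3$, then $r_j\le\delta$ for all $j\geq 1$, and $E(p_0)=E_*+O(1)$.
\end{lem}

\begin{proof}
Let $i,j\ge1$ and $i\ne j$. We have $\int p_j\log H=1+|b_j|^2+o(1)$. In Case II this uses \eqref{tail}, $\log H\le L/4$ and the bound on $\int p_j\log^-H$. Scaling, \eqref{tail} and \eqref{far} now give
\begin{align*}
\int p_j\log\frac{p_j}\cH&=n\log\frac1{r_j}+\int\hat p_j\log\frac{\hat p_j}W-1-|b_j|^2+o(1),\\
I(p_j)&=\log\frac1{r_j}+I(\hat p_j),\qquad I(p_i,p_j)=-\log|b_i-b_j|+o(1),\\
I(p_0,p_j)&=-\int p_0\log|x-b_j|+o(1)=-\ell+O(1).
\end{align*}
Also $I(p_0)+2\ell\ge0$, because $|x-y|\le\la x\la y$. For a vector $z$ with sum zero we obtain
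$$\sum_{i,j\geq0}z_iz_jI(p_i,p_j)=z_0^2(I(p_0)+2\ell)+\sum_{j\ge1}z_j^2\log\frac1{r_j}+O(|z|^2),$$
which proves (a). Substitution gives (b) with
$$\mathcal R=\sigma\sigma_0\sum_{j\ge1}\int p_0\log\frac{|x-b_j|}{|x|}+o(1).$$
The logarithm is bounded outside $B_R$ and vanishes at infinity, so Lemma \ref{rem} yields the claims on $\mathcal R$.

Part (c) follows from the formulas
$$\partial_{s_j}F=(n-\sigma)\log\frac1{r_j}+\sigma_0\ell+O(1),\qquad\partial_{s_0}F=E(p_0)-\frac{\sigma_0}2I(p_0)+O(1)$$
at $s^*$. For (d) only Case I needs proof, and the bound on $E(p_0)$ follows from (b). For bounded $s\in\Sigma$,
\begin{equation}\label{rough}
\begin{split}
F(s,p)={}&\sum_{j\ge1}s_j\Big(n-\frac{s_j}2\Big)\log\frac1{r_j}\\
&+s_0\Big(\int p_0\log\frac{p_0}H-\frac{s_0}2I(p_0)+(\beta-s_0)\ell\Big)+O(1).
\end{split}
\end{equation}
Take $s_0=0$, $s_j=2n+\sigma_0$, and the other entries equal to $2n$. Since $F_*=-2n\sigma_0L+O(1)$, we get $(n+\frac{\sigma_0}2)\log\frac1{r_j}\ge2nL-C$. As $\sigma_0<2n$, this gives $r_j\le\delta$.
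\end{proof}

\noindent\textbf{The iteration.} We call $(s,p)$ \emph{admissible} if $s\in\Sigma$, $p$ is concentrated with all $\hat p_j\in\cP$ and $r_j\le\delta$, the $p_j$ live on disjoint sets, and
$$|s-s^*|\le L^{-1/3},\qquad\Phi(\bb(p))\le l+3d,\qquad\bar F(p)\le F_*+3.$$
Fix a continuous $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,l]$ and to $1$ on $[l+d,\infty)$. Fix $\vartheta\in C_c^\infty(B_{3r_0})$ equal to $1$ on $B_{2r_0}$. Given an admissible pair, with $b=\bb(p)$, we make three moves.

\begin{enumerate}
\item \emph{Positions.} In Case I let $X(x):=\sum_j\vartheta(x-b_j)\nabla_{b_j}\Phi(b)$ and $t_b:=\tau\chi(\Phi(b))$. Let $\tilde p_j$ be the push-forward of $p_j$ by the flow of $X$ at time $t_b$, and let $\tilde b:=b^{t_b}$. In Case II let $\tilde p:=p$ and $\tilde b:=b$.

\item \emph{Shapes.} Let $\Omega_0:=\R^n\setminus\Omega$. For $j\ge1$ let $\Omega_j$ consist of the points of $\Omega$ closer to $\tilde b_j$ than to every other $\tilde b_i$. Set
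$$\rho:=\sum_js_j\tilde p_j,\qquad\rho':=\cH e^{G\rho+\mu_j}\ \text{ on }\Omega_j,$$
where $\mu_j$ is chosen so that $\int_{\Omega_j}\rho'=\int_{\Omega_j}\rho=:s_j'$. Put $p_j':=\rho'1_{\Omega_j}/s_j'$.

\item \emph{Masses.} Put $s'':=2s'-\bar s(p')$ and $T(s,p):=(s'',p')$.
\end{enumerate}

\begin{lem}\label{step}
Let $c$ be large and $(s,p)$ admissible.

(a) $p'$ is concentrated, with profiles in $\cP$. Moreover $s'=s+o(1)$, $\bb(p')=\tilde b+o(1)$, and none of the three moves increases $F$.

(b) If $F(s,p)\le F_*+\ve$ and $F(s'',p')\ge F_*-\ve$, then $(s'',p')$ is admissible.

(c) If $F(s,p)\le F_*-\ve$, then the polygonal path through $(s,b)$, $(s',\bb(p'))$, $(s'',\bb(p'))$ avoids $(s^*,b^*)$.
\end{lem}

\begin{proof}
(a) The flow in the first move fixes $p_0$, has bounded Jacobian and inverse Jacobian, and is a translation on each $B_{r_0}(b_j)$. By \eqref{tail}, $\tilde p_j$ differs from $p_j^\sharp:=p_j(\cdot-\tilde b_j+b_j)$ by a function of size $O(\delta^{n-1})$ with zero integral, supported in $B_{2R}$. Hence $G\tilde p_j=Gp_j^\sharp+o(1)$ uniformly, and $s'=s+o(1)$.

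Fix $j\ge1$. Put $\xi:=\xi_j+\tilde b_j-b_j$ and $v:=G\rho-s_jGp_j^\sharp$. In the variable $z=(x-\xi)/r_j$, the density $p_j'$ is proportional to $hWe^{s_jG\hat p_j}$, where
$$h(z):=1_{\Omega_j}(x)\frac{H(x)}{H(\xi)}e^{v(x)-v(\xi)}.$$
By \eqref{far}, uniformly on $\Omega_j$,
$$v(x)=-\sum_{i\ne0,j}s_i\log|x-\tilde b_i|+s_0Gp_0(x)+o(1).$$
The function $Gp_0$ is uniformly Lipschitz near $\xi$. By Lemmas \ref{exp}(d), \ref{rem} and \ref{pot}(b),
$$Gp_0(x)-Gp_0(\xi)\le C+G^+p_0(x)\le C\quad\text{on }B_R.$$
Thus $h\to1$ locally uniformly and $h(z)\le CH(x)$. In Case II we have $H(x)\le\delta^{-1/4}\le\la z^{1/4}$ for $|x|\ge R$. So $h\le C\la z^{1/4}$ in both cases.

Lemma \ref{trap}, applied along arbitrary sequences with $c\to\infty$, shows that in the variable $z$ the density $p_j'$ lies in $\cD_C\cap\cG\cP$. The sets $\cD_C$ and $\cP$ are tight and uniformly bounded, so the element of $\cG$ involved stays in a compact set. Also $\bb(p')=\tilde b+o(1)\in D$. Finally, $\log^-H=0$ on $B_R$, and outside $B_R$ the bound \eqref{tail} holds for $p_j'$ with an extra factor $H$. Since $H\log^-H\le1$, we get $\int p_j'\log^-H=O(\delta)$. Hence $p'$ is concentrated.

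We turn to the energy. In Case I let $\rho^t$ be the push-forward of $\sum s_jp_j$ at time $t\le t_b$. For almost every $t$,
\begin{align*}
\frac d{dt}\cE_{H,1}(\rho^t)={}&-\int(\operatorname{div}X+X\cdot\nabla\log H)\rho^t\\
&+\frac12\iint\frac{(x-y)\cdot(X(x)-X(y))}{|x-y|^2}\rho^t(x)\rho^t(y)\,dxdy\\
={}&-\sigma\nabla\Phi(b^t)\cdot\nabla\Phi(b)+o(1).
\end{align*}
Here $\nabla\log H=2x+O(c^{-1/2})$ on $B_R$ by the Lipschitz assumption. The kernel is bounded, vanishes when $x$ and $y$ lie in the same ball $B_{2r_0}(b_j)$, and tends to $0$ as $|y|\to\infty$. So $p_0$ contributes $o(1)$ by Lemma \ref{rem}. Now \eqref{tau} gives
\begin{equation}\label{drop1}
F(s,p)-F(s,\tilde p)\ge3\ve\chi(\Phi(b))\quad\text{in Case I}.
\end{equation}
Lemma \ref{free}(a) and the concavity of $F(\cdot,p')$ give, in both cases,
\begin{equation}\label{drop2}
\begin{split}
F(s,\tilde p)-F(s',p')&\ge\tfrac12I(\rho-\rho')\ge0,\\
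F(s',p')-F(s'',p')&\ge\bar F(p')-F(s',p')\ge0.
\end{split}
\end{equation}

(b) By \eqref{drop2}, $\bar F(p')\le2F(s',p')-F(s'',p')\le F_*+3\ve$. So the new scales are at most $\delta$, by Lemma \ref{exp}(d). By \eqref{lower}, both $F(s^*,p')$ and $F(s'',p')$ are at least $\bar F(p')-C$. Hence $|s''-s^*|\le CL^{-1/2}$ by Lemma \ref{exp}(a).

It remains to bound $\Phi(\bb(p'))$. In Case I, \eqref{drop1} forces $\Phi(b)<l+d$, so $\Phi(\bb(p'))\le l+2d+o(1)$. In Case II, Lemma \ref{exp}(a)--(c) and $a<J_*+1$ give
$$F_*-\ve\le\bar F(p')\le F(s^*,p')+\frac CL\le F_*+\sigma m-\sigma(\Phi(\bb(p'))-\Phi_*)+o(1),$$
so $\Phi(\bb(p'))<l$.

(c) On the second segment $F(\cdot,p')\le F(s',p')\le F_*-\ve$. By \eqref{lower} this segment avoids $(s^*,b^*)$. If $\tilde b\ne b$, then $\Phi\ge l-o(1)$ on the first segment by \eqref{tau}, and we are done.

Otherwise $\tilde p=p$. For $0\le t\le1$ define $s^t$ and densities $p_j^t$ by $s_j^tp_j^t=(1-t)s_jp_j+ts_j'p_j'$. By the proof of (a), $p^t$ is concentrated and $\bb(p^t)=b+o(1)$. The function
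$$t\mapsto F(s^t,p^t)+\frac{t^2}2I(\rho-\rho')$$
is a sum of entropies plus an affine function, so it is convex. By \eqref{drop2} it is at most $F(s,p)$ at both endpoints. Hence $F(s^t,p^t)\le F_*-\ve$. If the first segment met $(s^*,b^*)$ at time $t$, we would have $s^t=s^*$ and $\bb(p^t)=b^*+o(1)$, contradicting \eqref{lower}.
\end{proof}

\begin{lem}\label{orbit}
For large $c$ there is an admissible pair all of whose iterates under $T$ are admissible and satisfy $F\ge F_*-\ve$.
\end{lem}

\begin{proof}
In Case II let $r:=\delta$. In Case I choose $p_0$ with $E(p_0)=E_*+o(1)$, and let $r$ be the scale given by \eqref{balance}. Then $n\log\frac1r\ge2nL-o(1)$, so $r\le\delta$. Let $\hat p$ be the normalized restriction to $B_{r_0/r}$ of a minimizer of $J$ lying in $\cD_{A-1}$. Then $J(\hat p)=J_*+o(1)$ and $\hat p\in\cP$. On the closure of
$$U:=\{s\in\Sigma:|s-s^*|<L^{-1/3}\}\times\{\Phi<l\}$$
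define $\zeta_0(s,b):=(s,p)$, where $p_j:=r^{-n}\hat p((\cdot-b_j)/r)$ for $j\ge1$. Lemma \ref{exp} gives, for all $s\in\Sigma$,
$$F(s,p)\le F_*-\sigma(\Phi(b)-\Phi_*)+C|s-s^*|-\frac LC|s-s^*|^2+o(1).$$
So these pairs are admissible, $F\circ\zeta_0\le F_*+\ve$ on $\bar U$, and $F\circ\zeta_0<F_*-\ve$ on $\partial U$.

Starting from $Z_{-1}:=\bar U$ and $U_{-1}:=U$, define
\begin{align*}
Z_k&:=Z_{k-1}\cap\{F\circ\zeta_k\ge F_*-\ve\},\\
U_k&:=U_{k-1}\cap\{F\circ\zeta_k>F_*-\ve\},\qquad\zeta_{k+1}:=T\circ\zeta_k\ \text{ on }Z_k.
\end{align*}
By Lemma \ref{step}(b), $\zeta_k$ is admissible on $Z_k$. By induction and dominated convergence, the masses and densities of $\zeta_k$ depend continuously on the parameter, the latter in $L^1$ and with a bound $C(c,k)\cH$. Hence $F$, $\bar s$ and $\bb$ are continuous along $\zeta_k$. So $Z_k$ is compact, $U_k$ is open, $\bar U_k\subset Z_k$, and $F\circ\zeta_k=F_*-\ve$ on $\partial U_k$.

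Let $\pi(s,p):=(s,\bb(p))$ and $y^*:=(s^*,b^*)$. Since $\pi\zeta_0(s,b)=(s,b+o(1))$, we have $\deg(\pi\zeta_0,U,y^*)=1$. By \eqref{lower}, $\pi\zeta_k\ne y^*$ wherever $F\circ\zeta_k\le F_*-\ve$. Excision and the homotopy of Lemma \ref{step}(c) therefore give
$$\deg(\pi\zeta_k,U_{k-1},y^*)=\deg(\pi\zeta_k,U_k,y^*)=\deg(\pi\zeta_{k+1},U_k,y^*).$$
All these degrees equal $1$. So the nested compact sets $Z_k$ are non-empty and have a common point.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-3}.}
Fix a large $c$. From now on constants may depend on $c$. Let $(s^k,p^k)$ be the orbit given by Lemma \ref{orbit}, and let $\rho_k,\rho_k'$ be the functions in the second move.

In Case I, Lemmas \ref{exp}(d) and \ref{free}(c) give $\int p_0^k(\log^+p_0^k+|x|)\le C$. Then $\Gamma p^k_0$ and the coefficient of $s_0$ in \eqref{rough} are bounded. In \eqref{rough} take $s_j=2n-1$, $s_0=\sigma_0+1$, and the other entries equal to $2n$. Since $\bar F(p^k)\le F_*+3$, the scales $r_j$ are bounded below. In Case II they equal $\delta$.

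In both cases it follows that $|\Gamma\rho_k|\le C$. Hence the multipliers $\mu_j$ are bounded and $\rho_k',\rho_{k+1}\le C\cH$. Along a subsequence $\rho_k\rightharpoonup\rho$ in $L^1$, $G\rho_k\to G\rho$ uniformly, and the points $\tilde b_j$ and the numbers $\mu_j$ converge. Then $\rho_k'\to\rho'$ with domination, where $\rho'=\cH e^{G\rho+\mu_j}$ on the limit cells $\Omega_j$. Write $\rho'=\sum s_j'p_j'$ as in the second move.

Since $F$ decreases and is bounded below along the orbit, the left-hand sides in \eqref{drop2} tend to $0$. The first inequality gives $I(\rho-\rho')=0$, so $\rho=\rho'$. The second shows that $s'$ maximizes $F(\cdot,p')$ on $\Sigma$. But
$$\partial_{s_j}F(s',p')=1+\int p_j'\Big(\log\frac\rho\cH-G\rho\Big)=1+\mu_j.$$
So all the $\mu_j$ coincide, and $\rho\le C\cH$ solves \eqref{mf} with weight $\cH$.

Finally let $\beta<2n$. Start from $\rho_1:=\beta H/\int H$, and let $\rho_{k+1}$ be the multiple of $He^{G\rho_k}$ of mass $\beta$. By Lemma \ref{free}(a),(c), we have $|\Gamma\rho_k|\le C$ and $I(\rho_k-\rho_{k+1})\to0$. The same passage to the limit solves \eqref{mf} with weight $H$, so $c_2=0$ in this range. \hfill$\square$

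\medskip
We still have to prove Lemma \ref{trap}. For $p\in\cD$ let $T_0p$ be the density proportional to $We^{\sigma Gp}$. By Lemma \ref{free}(a), $J(T_0p)\le J(p)$, with equality only if $T_0p=p$. Put $\|p\|_w:=\|p/w\|_{L^\infty}$. Each element of $\cG$ is a bounded operator for this norm. The sets $\cD_N$ are weakly compact in $L^1$. By Lemma \ref{pot}(c) and the convexity of the entropy,
\begin{equation}\label{weak}
p_k\rightharpoonup p\text{ in }\cD_N\quad\Longrightarrow\quad J(p)\le\liminf J(p_k),\quad\|T_0p_k-T_0p\|_w\to0.
\end{equation}

\begin{lem}\label{min}
$J$ attains its infimum on $\cD$, and there is $A_0$ such that all minimizers lie in $\cG\cD_{A_0}$.
\end{lem}

\begin{proof}
In Case I this is Lemma \ref{HLS}. In Case II let $S(p):=\int p\log(p/W)$, and let $\bar p$ be the marginal of $p$ in $x_1$. Since $W\le1$, $S(p)\ge\int p\log p$. By Jensen's inequality, $S(p)\ge\int_\R\bar p\log\bar p-C$. Lemma \ref{HLS} in dimensions $n$ and $1$, with $|x-y|\ge|x_1-y_1|$, gives
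$$S(p)\ge\max\{nI(p),I(p)\}-C.$$
As $1<\sigma/2<n$, it follows that $|I(p)|+S(p)\le C(J(p)+C)$ and $J_*>-\infty$.

Suppose $J(p)\le J_*+1$. Let $\theta$ be the mass of $p$ on $\{p>W\}$ and, if $\theta>0$, let $p_1$ be the normalized restriction of $p$ to this set. Lemma \ref{free}(b) gives $\theta(J(p_1)-J_*)\le C$. Therefore
\begin{equation}\label{ent}
\int p\log^+\frac pW\le\theta S(p_1)\le C.
\end{equation}
By Lemma \ref{pot}(b), $G^+p\le C$, and so
$$\iint\log^+|x-y|\,p(x)p(y)\,dxdy=\int p\,G^+p-I(p)\le C.$$
Choose $y$ with $\int\log^+|x-y|\,p(x)dx\le C$. A ball $B_C(y)$ carries half of the mass of $p$. By \eqref{ent} the integral of $W$ over this ball is bounded below, so $|y'|\le C$. After a translation along $V$ we get $\int p\log\la x\le C$. Then $|\Gamma p|\le C$, and $T_0p\in\cD_{A_0}$ for a fixed $A_0$.

Thus there is a minimizing sequence in $\cD_{A_0}$, and \eqref{weak} gives a minimizer. Every minimizer satisfies $p=T_0p\in\cG\cD_{A_0}$.
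\end{proof}

\noindent\emph{Proof of Lemma \ref{trap}.}
Let $A:=A_0+2$. There is $a_0\in(J_*,J_*+1)$ such that
\begin{equation}\label{near}
p\in\cD_A,\quad J(p)\le a_0\quad\Longrightarrow\quad T_0p\in\cG\cD_{A_0+1}.
\end{equation}
Otherwise a minimizing sequence $p_k$ of counterexamples would converge weakly to a minimizer $p$. Then $T_0p_k\to p\in\cG\cD_{A_0}$ in $\|\cdot\|_w$ by \eqref{weak}, which is a contradiction.

Next we show that the values of $J$ at the fixed points of $T_0$ form a null set. For $\phi\in C_0$ let $p_\phi$ be the density proportional to $W\la x^{-\sigma}e^\phi$. The fixed points are the $p_\phi$ with $\phi-\sigma\Gamma p_\phi=0$. The left-hand side is a $C^\infty$ map of $C_0$ whose derivative is the identity plus a compact operator. By the implicit function theorem and the separability of $C_0$, its zero set is covered by countably many finite-dimensional $C^\infty$ submanifolds. The $C^\infty$ function $\phi\mapsto J(p_\phi)$ is critical at every zero, because there $\log(p_\phi/W)-\sigma Gp_\phi$ is constant. Sard's theorem gives the claim.

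Fix $a\in(J_*,a_0)$ outside this null set. Let $p_k,s_k,h_k$ be as in the statement, and call the new densities $p_k'$. They are proportional to $h_kW\la x^{-s_k}e^{s_k\Gamma p_k}$, so for large $k$
$$p_k'\le Ch_k\la x^{-1/2}w\le C\min\{h_k,\la x^{-1/4}\}\,w.$$
It suffices to argue along a subsequence with $p_k\rightharpoonup p\in\cP$. Then $\Gamma p_k\to\Gamma p$ uniformly, and the last bound gives $\|p_k'-T_0p\|_w\to0$. We have $J(T_0p)<a$, since otherwise $p$ would be a fixed point with $J(p)=a$. Together with \eqref{near}, this shows that $p_k'\in\cG\cP$ for large $k$. \hfill$\square$

\appendix
\section{Appendix}

\begin{lem}\label{pot}
Let $g\in L^\infty_{loc}$ with $g\log(2\la x)\in L^1$.

(a) $|\Gamma g|\le\int|g|\log(2\la y)dy+G^+|g|$.

(b) If $g\ge0$, then $G^+g(x)\le C+\int_{B_1(x)}g\log^+g$.

(c) Let $w\in L^\infty$ with $w\log(2\la x)\in L^1$. Then $\{\Gamma g:|g|\le w\}$ is a precompact subset of $C_0$. If $|g_k|\le w$ and $g_k\rightharpoonup g$ in $L^1$, then $\Gamma g_k\to\Gamma g$ uniformly and $I(g_k)\to I(g)$.

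(d) $I(\nu)>0$ for every non-zero finite signed measure $\nu$ of total mass zero for which the double integral converges absolutely.
\end{lem}

\begin{proof}
Part (a) follows from $|x-y|\le\la x\la y$ and $\la x\le\la y(1+|x-y|)$. Part (b) follows from $st\le s\log^+s+e^t$. For (c), if $g$ is supported in a fixed ball, the functions $\Gamma g$ are uniformly Lipschitz and uniformly $O(1/|x|)$. The complement of a large ball contributes uniformly little, by (a) and the Cauchy-Schwarz inequality. For (d) use
$$\log\frac1{|x|}=\int_0^\infty\big(e^{-t|x|^2}-e^{-t}\big)\frac{dt}{2t}$$
and the positivity of the Fourier transform of a Gaussian.
\end{proof}

\begin{lem}[\cite{CL,Be}]\label{HLS}
Let $k\ge1$, and let $p$ be a density on $\R^k$ with $p\log p$ and $p\log\la x$ integrable. Then $\int p\log p\ge kI(p)-C_k$. For the best constant $C_k$, equality holds exactly for the translates and dilates of the density proportional to $(1+|x|^2)^{-k}$.
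\end{lem}

\begin{lem}\label{free}
Let $t>0$ and $\cE=\cE_{h,t}$, and assume that the integrals below converge absolutely.

(a) Let $\rho\ge0$, and let $\rho'=he^{tG\rho+\mu_j}$ on the sets $\Omega_j$ of a finite partition, with $\int_{\Omega_j}\rho'=\int_{\Omega_j}\rho$. Then $\cE(\rho)-\cE(\rho')\ge\frac t2I(\rho-\rho')$.

(b) For densities $p_1,p_2$ and $0\le\theta\le1$,
$$\cE(\theta p_1+(1-\theta)p_2)\ge\theta\cE(p_1)+(1-\theta)\cE(p_2)-\log2.$$

(c) If $t<2n$ and $h\le Me^{-|x|^2}$ on the support of the density $p$, then
$$\cE(p)\ge\Big(1-\frac t{2n}\Big)\int p\,(\log^+p+|x|)-C(n,t,M).$$
\end{lem}

\begin{proof}
In (a) the difference of the two sides is $\int\rho\log(\rho/\rho')\ge0$. For (b), $I$ is convex on densities by Lemma \ref{pot}(d), and $s\log s$ is superadditive. For (c), Lemma \ref{HLS} gives $\cE(p)\ge(1-\frac t{2n})\int p\log p+\int|x|^2p-C$. It remains to use $p\log^-p\le|x|p+Ce^{-|x|/2}$.
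\end{proof}

\end{document}
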